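\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\D}{\mathsf D}
\newcommand{\Df}{\mathsf D^{\mathsf f}}
\newcommand{\Dfb}{\mathsf D^{\mathsf f}_{\mathsf b}}
\newcommand{\Dfp}{\mathsf D^{\mathsf f}_{+}}
\newcommand{\Dfn}{\mathsf D^{\mathsf f}_{-}}
\newcommand{\st}{\mathsf t}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sh}{\mathsf h}
\newcommand{\Shift}{\mathsf\Sigma}
\newcommand{\lot}{\otimes^{\mathsf L}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
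\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notes}[theorem]{Notes}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rigidity for unbounded complexes]{Rigidity for unbounded complexes,\\ with respect to arbitrary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov, Iyengar, and Lipman classified the homologically finite complexes that
are rigid with respect to a semidualizing complex $C$ over a commutative
noetherian ring. We describe the $C$-rigid complexes $M$, together with their
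rigidifying isomorphisms, assuming only that $C$ and $M$ have degreewise finite
homology. For semidualizing $C$, uniqueness extends to unbounded complexes. For
general $C$ it fails, even over an artinian ring. The counterexample also answers
a question of Jorgensen and \c Sega on total reflexivity. In addition, derived
reflexivity with respect to any homologically finite complex is shown to be a
local property.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A dualizing complex becomes canonical once it is identified with a suitable
`square' of itself. This idea is due to Van den Bergh \cite{VdB}, and it was
developed for commutative algebras by Yekutieli and Zhang \cite{YZ1,YZ2}.
Avramov, Iyengar, and Lipman \cite{AIL} gave it a form that makes sense over every
commutative noetherian ring $R$. The subject of this paper is how much of their
theory follows from the identification alone.

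Let $\Df(R)$ consist of the complexes in the derived category $\D(R)$ all of whose
homology modules are finitely generated, and $\Dfb(R)$ of those among them with
bounded homology. Following \cite{AIL}, a complex $M$ is \emph{$C$-rigid} if it
admits a \emph{$C$-rigidifying isomorphism}
\[
\mu\colon M\xrightarrow{\ \simeq\ }\RHom_R(\RHom_R(M,C),M)\,;
\]
one then calls $(M,\mu)$ a \emph{$C$-rigid pair}. The main theorem of \cite{AIL}
has two hypotheses. The complex $M$ is in $\Dfb(R)$, and $C$ is
\emph{semidualizing}: it is in $\Dfb(R)$ and the homothety
$\chi^C\colon R\to\RHom_R(C,C)$ is an isomorphism. The conclusion, for connected
$\Spec R$ and non-zero $M$, is that $(M,\mu)$ is uniquely isomorphic to
$(C,\RHom_R(\chi^C,C)^{-1})$. The extension to schemes in \cite{AIL2} also
concerns semidualizing complexes.

We remove both hypotheses. Call a morphism $f\colon M\to C$ a \emph{basis} if the
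corresponding morphism $\hat f\colon R\to\RHom_R(M,C)$ is an isomorphism. A basis
defines a $C$-rigidifying isomorphism $\gamma_f=\RHom_R(\hat f,M)^{-1}$. The
following statement summarizes Theorems \ref{thm:rigid} and \ref{thm:pairs} and
Corollary \ref{cor:unique}.

\begin{itheorem}\label{ithm:rigid}
Assume that $\Spec R$ is connected. Let $C$ and $M$ be any complexes in $\Df(R)$,
with $M$ non-zero.

The complex $M$ is $C$-rigid if and only if\/ $\RHom_R(M,C)\simeq R$. Each
$C$-rigidifying isomorphism $\mu$ then equals $\gamma_f\alpha$ for a unique basis
$f$ and a unique automorphism $\alpha$ of $M$ with $f\alpha=f$.

The basis $f$ is an isomorphism if and only if $\chi^C$ is one. In that case $f$
is the unique isomorphism of $C$-rigid pairs from $(M,\mu)$ to
$(C,\RHom_R(\chi^C,C)^{-1})$.
\end{itheorem}

In particular, a complex in $\Df(R)$ that is rigid with respect to a semidualizing
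complex is automatically bounded. Finite generation of homology cannot be dropped,
see Example \ref{ex:completion}, and we do not classify rigid complexes outside of
$\Df(R)$.

Theorem \ref{ithm:rigid} points to a cleaner statement: that every basis is an
isomorphism, so that a non-zero rigid complex is unique whenever it exists. By
\cite[7.5]{AIL}, a non-zero $C$ in $\Dfb(R)$ is indeed semidualizing if it is
itself $C$-rigid and $\Spec R$ is connected. The cleaner statement is nevertheless
false, even for modules. In Theorem \ref{thm:example} we prove:

\begin{itheorem}\label{ithm:example}
Over each field that is not algebraic over a finite field, there exist a
commutative local algebra $S$ of length $24$ and a finite $S$-module $C$ with
infinitely many pairwise non-isomorphic $C$-rigid finite modules. Each of these
modules underlies infinitely many non-isomorphic $C$-rigid pairs, and each such
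pair has an infinite automorphism group.
\end{itheorem}

Thus both $f$ and $\alpha$ are needed in Theorem \ref{ithm:rigid}. The module $C$
is the relative dualizing complex of a finite homomorphism, so finiteness of
G-dimension cannot be omitted from \cite[8.5.1]{AIL}. The construction uses a
non-reflexive module $T$ over a commutative artinian ring $K$ with
\[
\Ext^i_K(T,K)=0=\Ext^i_K(\Hom_K(T,K),K)\quad\text{for all }i\ge1\,.
\]
This module gives a negative answer to a question of Jorgensen and \c Sega
\cite[\S2]{JS}.

The proof in \cite{AIL} compares Bass series, and these are not defined for
unbounded complexes. We use actions of alternating groups instead. They yield the
next result, proved as Theorem \ref{thm:absorb}, in which nothing is assumed about
$L$.

\begin{itheorem}\label{ithm:absorb}
If $M$ in $\Df(R)$ is isomorphic to $\RHom_R(L,M)$ for some $L$ in $\D(R)$, then
$\HH(R/\fm\lot_RL)$ has rank one for each maximal ideal $\fm$ in the support of $M$.
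\end{itheorem}

Passing from local to global statements over rings of infinite dimension requires
uniform bounds on depth, which are obtained in Section \ref{sec:depth}. They also
remove the semidualizing hypothesis from \cite[Theorem 2]{AIL}; see Theorem
\ref{thm:reflexive}.

\begin{itheorem}\label{ithm:reflexive}
For all $C$ and $M$ in $\Dfb(R)$, the complex $M$ is derived $C$-reflexive if it is
isomorphic to $\RHom_R(\RHom_R(M,C),C)$, and also if $M_\fm$ is derived
$C_\fm$-reflexive for every maximal ideal $\fm$.
\end{itheorem}

Complexes are graded homologically. We write $\inf X$ and $\sup X$ for the infimum
and the supremum of the degrees in which $\HH(X)$ is non-zero. The complexes in
$\Df(R)$ with $\inf X>-\infty$ form $\Dfp(R)$, and those with $\sup X<\infty$ form
$\Dfn(R)$. Soft truncations fit into exact triangles
$\tau_{\ge n}X\to X\to\tau_{<n}X\to$. We often use that for $X$ in $\Dfp(R)$ and
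$Y$ in $\Dfn(R)$ the complex $\RHom_R(X,Y)$ is in $\Dfn(R)$, and that its formation
commutes with localization.

\section{Depth}\label{sec:depth}

In the whole paper $R$ is a commutative noetherian ring. For a complex $X$ we set
$\Supp X=\{\fp\in\Spec R\mid\HH(X)_\fp\ne0\}$ and
\[
\depth X_\fp=-\sup\RHom_{R_\fp}(R_\fp/\fp R_\fp,X_\fp)\,.
\]
One has $\depth X_\fp\ge-\sup X_\fp$. Equality holds when $\sup X_\fp=s$ is finite
and $\fp$ is associated to $\HH_s(X)$.

\begin{theorem}\label{thm:depth}
The following functions of $\fq\in\Spec R$ take only finitely many values.
\begin{enumerate}[\quad\rm(1)]
\item The function $\depth X_\fq-\depth Y_\fq$ on $\Supp X\cap\Supp Y$, for $X$
and $Y$ in $\Dfb(R)$.
\item The function $\depth X_\fq$ on $\{\fq\mid\depth R_\fq\le j\}$, for an integer
$j\ge0$ and a complex $X$ in $\Dfn(R)$ with $\Supp X=\Spec R$.
\end{enumerate}
\end{theorem}

We first record some facts on unbounded complexes, for use here and later.

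\begin{chunk}\label{koszul}
Let $\fm$ be a maximal ideal, $k=R/\fm$, and $E$ the Koszul complex on a finite
generating set of $\fm$. For $X$ in $\D(R)$ we consider the graded $k$-vector spaces
\[
\st(X)=\HH(k\lot_RX)\quad\text{and}\quad\sbb(X)=\HH(\RHom_R(k,X))\,.
\]
The ideal $\fm$ annihilates $\HH(E\otimes_RX)$, and there are isomorphisms, natural
in $X$,
\begin{equation}\label{eq:koszul}
\st(E\otimes_RX)\cong\st(E)\otimes_k\st(X)\quad\text{and}\quad
\sbb(E\otimes_RX)\cong\st(E)\otimes_k\sbb(X)\,.
\end{equation}
The complex $E$ lies in the thick subcategory generated by $k$ and is self-dual up
to shift. Hence $E\otimes_RX$ lies in the thick subcategory generated by
$k\lot_RX$, and also in the one generated by $\RHom_R(k,X)$. It follows that
$E\otimes_RX$, $\st(X)$, and $\sbb(X)$ vanish simultaneously.

The morphism $X\to X_\fm$ becomes an isomorphism after tensoring with $E$, so it
induces isomorphisms on $\st$ and on $\sbb$. For $X$ in $\Df(R)$, Nakayama's Lemma
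shows that $E\otimes_RX\simeq0$ is equivalent to $X_\fm\simeq0$.
\end{chunk}

\begin{chunk}\label{bass}
For all $X$ and $Y$ in $\D(R)$, adjunction gives a natural isomorphism
\begin{equation}\label{eq:adjoint}
\sbb(\RHom_R(X,Y))\cong\Hom_k(\st(X),\sbb(Y))\,.
\end{equation}
Foxby and Iyengar \cite[2.5, 4.5]{FI} prove the following for $X$ in $\Df(R)$; see
also \cite[A.3]{AIL}. If $\sbb(X)$ is bounded above, then so is $\HH(X_\fm)$. If
$\st(X)$ is bounded below, then so is $\HH(X_\fm)$. In the latter case $X_\fm$ has
a minimal free resolution, so $\inf X_\fm=\inf\st(X)$.

Consequently, if $X$ and $Y$ are in $\Df(R)$ and $\sbb(\RHom_R(X,Y))$ is non-zero
and bounded above, then $X_\fm$ is a non-zero complex in $\Dfp(R_\fm)$, while
$Y_\fm$ is a non-zero complex in $\Dfn(R_\fm)$, and
\begin{equation}\label{eq:depth}
-\sup\sbb(\RHom_R(X,Y))=\inf X_\fm+\depth Y_\fm\,.
\end{equation}
\end{chunk}

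\begin{lemma}\label{lem:generic}
Let $X$ be in $\Dfn(R)$, let $\fp$ be in $\Supp X$, and let $j\ge0$ be an integer;
if $X$ is bounded, $j=\infty$ is also allowed. There exists
$r\in R\smallsetminus\fp$ such that
\[
\depth X_\fq=\depth X_\fp+\depth(R/\fp)_\fq
\]
for every prime $\fq\supseteq\fp$ with $r\notin\fq$ and $\depth(R/\fp)_\fq\le j$.
\end{lemma}

\begin{proof}
Let $Y$ be the tensor product of $X$ with the Koszul complex on $g$ generators of
$\fp$. Each $\HH_i(Y)$ is a finite module over the domain $R/\fp$, and the number
$s=\sup Y_\fp$ is finite. Only finitely many modules $\HH_i(Y)$ with $i\ge s-j$ are
non-zero. Choose $r\notin\fp$ so that all of them become free over $(R/\fp)_r$.

Let $\fq$ be as in the statement, and set $d=\depth(R/\fp)_\fq$. Then $\sup Y_\fq=s$,
and $\Shift^s\HH_s(Y)_\fq$ has depth $d-s$. For $s-j\le i<s$ the complex
$\Shift^i\HH_i(Y)_\fq$ has depth at least $d-i$, which exceeds $d-s$. The complex
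$\tau_{<s-j}Y_\fq$ has depth at least $j+1-s$, which also exceeds $d-s$; for
$j=\infty$ it is absent. Thus $\tau_{<s}Y_\fq$ has depth greater than $d-s$. The
triangle $\Shift^s\HH_s(Y)_\fq\to Y_\fq\to\tau_{<s}Y_\fq\to$ now gives
$\depth Y_\fq=d-s$.

The Koszul complex is on $g$ elements of $\fq$, so $\depth Y_\fq=\depth X_\fq-g$.
Therefore $\depth X_\fq=g-s+d$. The case $\fq=\fp$ shows that $g-s=\depth X_\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:depth}}]
Let $Z$ be the closed set $\Supp X\cap\Supp Y$ in case (1), and $\Spec R$ in case
(2). By noetherian induction it is enough to find, for each $\fp\in Z$, an element
$r\notin\fp$ such that the function takes finitely many values at the primes $\fq$
in its domain with $\fq\supseteq\fp$ and $r\notin\fq$.

For (1), apply Lemma \ref{lem:generic} to $X$ and to $Y$, with $j=\infty$, and
multiply the two elements obtained. The function is then constant on these primes.

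For (2), apply the lemma to $R$ with $j=\infty$, apply it to $X$ with the given
$j$, and again multiply the elements. The first application gives
$\depth(R/\fp)_\fq\le\depth R_\fq\le j$. The second one then gives
$\depth X_\fp\le\depth X_\fq\le\depth X_\fp+j$.
\end{proof}

\begin{notes}
For modules, Lemma \ref{lem:generic} goes back to Grothendieck
\cite[6.10.6]{EGA}. The upper bound for $\depth R_\fq-\depth Y_\fq$ contained in
part (1) of the theorem is \cite[1.1]{AIL}. We have borrowed the use of generically
free Koszul homology from the proof given there, which adapts an argument of Gabber.
\end{notes}

\section{Derived reflexivity}

Set $\sh=\RHom_R(-,C)$. A complex $M$ is \emph{derived $C$-reflexive} if $M$ and
$\sh(M)$ are in $\Dfb(R)$ and the biduality morphism $M\to\sh^2(M)$ is an
isomorphism.

\begin{theorem}\label{thm:reflexive}
For $C$ and $M$ in $\Dfb(R)$ the following conditions are equivalent.
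\begin{enumerate}[\quad\rm(i)]
\item $M$ is derived $C$-reflexive.
\item $M$ and $\sh^2(M)$ are isomorphic in $\D(R)$.
\item For each maximal ideal $\fm$, the complexes $M_\fm$ and
$\RHom_{R_\fm}(\RHom_{R_\fm}(M_\fm,C_\fm),C_\fm)$ are isomorphic in $\D(R_\fm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii) or (iii) and set $L=\sh(M)$. This complex is
in $\Dfn(R)$, and its formation commutes with localization.

Let $\fm$ be a maximal ideal in $\Supp L$; it lies in $\Supp M\cap\Supp C$. Under
either assumption, \ref{koszul} and \eqref{eq:adjoint} give
$\sbb(M)\cong\sbb(\RHom_R(L,C))$. This space is non-zero and bounded above, so
\eqref{eq:depth} yields
\[
\inf L_\fm=\depth M_\fm-\depth C_\fm\,.
\]
Theorem \ref{thm:depth}(1) now shows that $L$ is bounded. In particular, an
isomorphism as in (ii) localizes, so (ii) implies (iii). Finally, by
\cite[2.1]{AIL} condition (iii) together with boundedness of $L$ is equivalent
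to (i).
\end{proof}

\begin{notes}
For semidualizing $C$ the theorem is part of \cite[3.3]{AIL}. It would not suffice
to assume that $\sh(M)$ and $\sh^2(M)$ are bounded, even for $C=R$; see Proposition
\ref{prop:module}.
\end{notes}

\section{Invertibility}

This section has two results. The first one detects rank one at closed points, and
the second one assembles such local information.

\begin{theorem}\label{thm:absorb}
Let $M$ be in $\Df(R)$, let $L$ be in $\D(R)$, and assume that there is an
isomorphism $\mu\colon M\to\RHom_R(L,M)$. For each maximal ideal $\fm$ in $\Supp M$
there is an integer $n$ with $R/\fm\lot_RL\simeq\Shift^n(R/\fm)$.
\end{theorem}

\begin{proof}
We use the notation of \ref{koszul}. The symmetric group $\mathfrak S_n$ acts in
$\D(R)$ on the derived tensor power $L^{\otimes n}$. Define isomorphisms
$\theta_n\colon M\to\RHom_R(L^{\otimes n},M)$ by setting $\theta_1=\mu$ and letting
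$\theta_{n+1}$ be the composition
\[
M\xrightarrow{\theta_n}\RHom_R(L^{\otimes n},M)
\longrightarrow\RHom_R(L^{\otimes n},\RHom_R(L,M))
\simeq\RHom_R(L^{\otimes n}\lot_RL,M)\,,
\]
where the second arrow is induced by $\mu$. The formula
\[
\rho_n(g)=\theta_n^{-1}\circ\RHom_R(g^{-1},M)\circ\theta_n
\]
defines an action of $\mathfrak S_n$ on $M$. The last two maps in the definition
of $\theta_{n+1}$ are natural with respect to endomorphisms of $L^{\otimes n}$.
Hence $\rho_{n+1}$ restricts to $\rho_n$ on $\mathfrak S_n$.

Choose an odd prime $\ell$ that is invertible in $k$. Let $g$ be the cycle
$(1\,2\,\cdots\,\ell)$ and set $u=\rho_\ell(g)$. We claim that $u$ acts as the
identity on $\sbb(M)$.

Fix an integer $j$. The $k$-vector space $\HH_j(E\otimes_RM)$ has finite rank, say
$r$. Set $n=\ell(r+2)$. The alternating group $\mathfrak A_n$ is simple, and
disjoint $\ell$-cycles generate in it a copy of $(\mathbb Z/\ell)^{r+2}$. The group
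$\operatorname{GL}_r(k)$ has no such subgroup, because commuting matrices of order
$\ell$ can be diagonalized simultaneously over an algebraic closure of $k$. Thus
$\mathfrak A_n$ acts trivially on $\HH_j(E\otimes_RM)$. In particular, so does
$u=\rho_n(g)$.

As $j$ was arbitrary, $w=E\otimes_Ru$ induces the identity on $\HH(E\otimes_RM)$.
The endomorphism $1+w+\dots+w^{\ell-1}$ induces multiplication by $\ell$ on homology,
so it is invertible in $\D(R)$. Its product with $w-1$ is $w^\ell-1=0$, and hence
$w=1$. The claim now follows from \eqref{eq:koszul}.

By \eqref{eq:adjoint}, the map $\theta_\ell$ induces an isomorphism
\[
\sbb(M)\cong\Hom_k(\st(L)^{\otimes\ell},\sbb(M))
\]
under which $u$ corresponds to composition with the signed permutation $g^{-1}$ of
the tensor factors. One has $\sbb(M)\ne0$ by \ref{koszul}. So $\st(L)$ is non-zero
and, by the claim, $g$ acts trivially on $\st(L)^{\otimes\ell}$. If $\st(L)$
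contained linearly independent homogeneous elements $e$ and $e'$, then $g$ would
move $e'\otimes e\otimes\dots\otimes e$. Thus $\st(L)$ has rank one.
\end{proof}

In the next statement it is not clear in advance that $\RHom_R(M,C)$ has finitely
generated homology, nor that it localizes.

\begin{proposition}\label{prop:global}
Let $C$ and $M$ be in $\Df(R)$. If\/ $\RHom_{R_\fm}(M_\fm,C_\fm)\simeq R_\fm$ for
every maximal ideal $\fm$, then $\RHom_R(M,C)$ is isomorphic to an invertible
$R$-module.
\end{proposition}

\begin{proof}
By \ref{bass}, each $M_\fm$ is in $\Dfp(R_\fm)$ and each $C_\fm$ is in
$\Dfn(R_\fm)$. The hypothesis therefore passes to all primes $\fp$. Applying
\ref{bass} over $R_\fp$, we find that $M_\fp$ and $C_\fp$ are non-zero and that
\begin{equation}\label{eq:balance}
\inf M_\fp+\depth C_\fp=\depth R_\fp\,.
\end{equation}

We first show that $C$ is in $\Dfn(R)$. Let $\fm$ be a maximal ideal, set
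$s=\sup C_\fm$, and choose a prime $\fp\subseteq\fm$ associated to $\HH_s(C)$ and a
minimal prime $\fq\subseteq\fp$ of $R$. Then $\depth C_\fp=-s$, so
\eqref{eq:balance} gives $s\le\inf M_\fp\le\inf M_\fq<\infty$. There are finitely
many minimal primes, so $s$ is bounded above independently of $\fm$.

Next, let $N$ be a finite $R$-module with $\RHom_R(N,C)\not\simeq0$, and let $\fp$
be associated to the top homology module of this complex. Then $\fp$ is in
$\Supp N$, and \eqref{eq:depth}, applied over $R_\fp$, gives
\begin{equation}\label{eq:grade}
\sup\RHom_R(N,C)=-\depth\RHom_R(N,C)_\fp=-\depth C_\fp\,.
\end{equation}

Now fix an integer $j\ge0$. By Theorem \ref{thm:depth}(2) and \eqref{eq:balance},
there is an integer $n$ such that $\depth R_\fp\le j$ implies $\inf M_\fp\ge-n$. For
$i>n$ and $\fp\in\Supp\HH_{-i}(M)$ one thus has $\depth R_\fp>j$, and so
$\depth C_\fp>j+i$ by \eqref{eq:balance}. From \eqref{eq:grade} we get
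\[
\sup\RHom_R(\Shift^{-i}\HH_{-i}(M),C)<-j\quad\text{for all }i>n\,.
\]
Set $M'=\tau_{\ge-n}M$ and $M''=\tau_{<-n}M$. By induction on $m$, the same bound
holds for each $\RHom_R(\tau_{\ge-m}M'',C)$. The complex $\RHom_R(M'',C)$ is the
homotopy limit of these complexes, so the Milnor exact sequence gives
$\sup\RHom_R(M'',C)<-j$. The displayed bounds localize, so for each $\fp$ one
likewise has $\sup\RHom_{R_\fp}(M''_\fp,C_\fp)<-j$.

In degrees greater than $-j$, the homology of $\RHom_R(M,C)$ and of
$\RHom_{R_\fp}(M_\fp,C_\fp)$ is therefore unchanged when $M$ is replaced by $M'$.
Since $M'$ is in $\Dfp(R)$ and $j$ was arbitrary, $\RHom_R(M,C)$ is in $\Df(R)$ and
its formation commutes with localization. By hypothesis, its homology is then
concentrated in degree zero and is locally free of rank one.
\end{proof}

\begin{notes}
For $M$ in $\Dfb(R)$ and $L$ in $\Dfn(R)$, Theorem \ref{thm:absorb} follows from
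\cite[4.9]{AIL}. Two ideas in our proof have precedents in other settings. An
isomorphism $L\otimes L\simeq L$ in a monoidal category is known to produce actions
of infinite groups, see Fiore and Leinster \cite{FL}. Triviality of a cyclic
permutation of tensor factors is tied to invertibility in work of Voevodsky
\cite{Vo}.
\end{notes}

\section{Rigidity}

For an idempotent $a\in R$ we write $X_a$ for the localization of $X$ at $a$; it is
a direct summand of $X$.

\begin{theorem}\label{thm:rigid}
Let $C$ and $M$ be in $\Df(R)$. The complex $M$ is $C$-rigid if and only if for some
idempotent $a\in R$ one has
\[
M\simeq M_a\quad\text{and}\quad\RHom_R(M,C)\simeq R_a\,.
\]
When this holds, $\Supp M=\{\fp\mid a\notin\fp\}\subseteq\Supp C$.
\end{theorem}

We start with the local case.

\begin{lemma}\label{lem:local}
Let $C$ and $M$ be in $\Df(R)$, with $M$ being $C$-rigid. For every maximal ideal
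$\fm$ in $\Supp M$, the complex $M_\fm$ is in $\Dfp(R_\fm)$, the complex $C_\fm$ is
in $\Dfn(R_\fm)$, and $\RHom_{R_\fm}(M_\fm,C_\fm)\simeq R_\fm$.
\end{lemma}

\begin{proof}
Set $L=\RHom_R(M,C)$ and use the notation of \ref{koszul}. Theorem \ref{thm:absorb}
gives $k\lot_RL\simeq\Shift^nk$ for some $n$. By \ref{koszul}, the complex
$E\otimes_RL$ is non-zero and lies in the thick subcategory generated by $k$, so it
is bounded. Thus $\sbb(E\otimes_RL)$ is non-zero and bounded above, and by
\eqref{eq:koszul} so is $\sbb(L)$. The assertions about $M_\fm$ and $C_\fm$ now
follow from \ref{bass}.

It follows that $L'=\RHom_{R_\fm}(M_\fm,C_\fm)$ is in $\Dfn(R_\fm)$. One has
$L'\simeq\RHom_R(M,C_\fm)$, and $E\otimes_RC\to E\otimes_RC_\fm$ is an isomorphism.
As $E$ is perfect, the morphism $L\to L'$ induces an isomorphism
$E\otimes_RL\simeq E\otimes_RL'$. Applying \ref{koszul} to its cone, we obtain
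$\st(L')\cong\st(L)\cong\Shift^nk$. By \ref{bass} the complex $L'$ has a minimal
free resolution, and so $L'\simeq\Shift^nR_\fm$.

In particular, $E\otimes_RL\simeq\Shift^nE$. Rigidity then gives
\[
\RHom_R(E,M)\simeq\RHom_R(E\otimes_RL,M)\simeq\Shift^{-n}\RHom_R(E,M)\,.
\]
The complex $\RHom_R(E,M)$ is a shift of $E\otimes_RM_\fm$, so its homology is
non-zero and bounded below. This forces $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:rigid}}]
The `if' part holds because $\RHom_R(R_a,M)\simeq M_a$.

Assume that $M$ is $C$-rigid. The set $\Supp M$ is stable under specialization. The
isomorphism in Lemma \ref{lem:local} localizes, so each prime contained in a maximal
ideal in $\Supp M$ lies in $\Supp M\cap\Supp C$. Thus $\Supp M$ is contained in
$\Supp C$ and is stable under generization as well. As $R$ is noetherian, $\Supp M$
is open and closed, so it equals $\{\fp\mid a\notin\fp\}$ for an idempotent $a$.
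One then has $M\simeq M_a$, and the isomorphism $\RHom_R(M,C)\simeq R_a$ can hold
for no other idempotent $a$ with $M\simeq M_a$.

Replacing $R$ by $R_a$ and $C$ by $C_a$, we may assume $\Supp M=\Spec R$. Lemma
\ref{lem:local} and Proposition \ref{prop:global} show that $\RHom_R(M,C)$ is an
invertible module $L$. Rigidity then reads $M\simeq L^{-1}\otimes_RM$. Applying
$\RHom_R(-,C)$ yields $L\cong L\otimes_RL$, whence $L\cong R$.
\end{proof}

We turn to rigid pairs. Write $\sh=\RHom_R(-,C)$. A \emph{morphism of $C$-rigid
pairs} $(M,\mu)\to(M',\mu')$ is a morphism $\beta\colon M\to M'$ in $\D(R)$ with
\[
\RHom_R(\sh(\beta),\beta)\circ\mu=\mu'\circ\beta\,.
\]
All these notions are compatible with finite products of rings, so it suffices to
treat rings with connected spectrum.

Recall that $f\colon M\to C$ is a \emph{basis} if $\hat f\colon R\to\sh(M)$ is an
isomorphism, and that $\gamma_f$ denotes the inverse of
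$\varepsilon_f=\RHom_R(\hat f,M)$. If $f$ is a basis, then $\Hom_{\D(R)}(M,C)$ is
free on $f$, and the bases are the multiples of $f$ by units. The group
\[
\Gamma(M)=\{\alpha\in\operatorname{Aut}_{\D(R)}(M)\mid f\alpha=f\}
\]
is thus independent of the choice of $f$.

\begin{theorem}\label{thm:pairs}
Assume that $\Spec R$ is connected and that $C$ is in $\Df(R)$. Let $(M,\mu)$ and
$(M',\mu')$ be $C$-rigid pairs with $M$ and $M'$ non-zero and in $\Df(R)$.
\begin{enumerate}[\quad\rm(1)]
\item There are a unique basis $f$ and a unique $\alpha\in\Gamma(M)$ with
$\mu=\gamma_f\alpha$.
\item Write $\mu'=\gamma_{f'}\alpha'$ in the same way. A non-zero morphism
$\beta\colon M\to M'$ is a morphism of $C$-rigid pairs if and only if $f'\beta=f$
and $\beta\alpha=\alpha'\beta$.
\item The isomorphism classes of $C$-rigid pairs with underlying complex $M$
correspond bijectively to the conjugacy classes of\/ $\Gamma(M)$. The automorphism
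group of $(M,\mu)$ is the centralizer of $\alpha$ in $\Gamma(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Theorem \ref{thm:rigid} provides a basis $f_0$. The morphism
$\alpha_0=\varepsilon_{f_0}\mu$ is an automorphism of $M$, so $f_0\alpha_0=vf_0$
for a unit $v$. For a unit $w$ and $f=wf_0$, the automorphism
$\alpha=\varepsilon_f\mu$ equals $w\alpha_0$, and hence $f\alpha=wvf$. So $\alpha$
is in $\Gamma(M)$ exactly when $w=v^{-1}$.

(2) Let $u\in R$ be defined by $f'\beta=uf$, so that $\sh(\beta)\hat{f'}=u\hat f$.
One then has
\[
\varepsilon_{f'}\circ\RHom_R(\sh(\beta),\beta)
=\RHom_R(u\hat f,\beta)=u\beta\circ\varepsilon_f\,.
\]
Therefore $\beta$ is a morphism of pairs if and only if
$u\beta\alpha=\alpha'\beta$. This proves the `if' part. Conversely, composing the
last equality with $f'$ gives $u^2f=uf$, so $u$ is $0$ or $1$. If $u=0$, then
$\alpha'\beta=0$, which is impossible for $\beta\ne0$. Thus $u=1$.

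(3) By (2), for each unit $w$ the map $w^{-1}\id^M$ is an isomorphism from
$(M,\gamma_f\alpha)$ to $(M,\gamma_{wf}\alpha)$. So we may fix $f$. By (2) again,
the isomorphisms from $(M,\gamma_f\alpha)$ to $(M,\gamma_f\alpha')$ are the elements
$\beta\in\Gamma(M)$ with $\beta\alpha\beta^{-1}=\alpha'$.
\end{proof}

\begin{corollary}\label{cor:unique}
In the setting of Theorem \emph{\ref{thm:pairs}} the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The homothety $\chi^C$ is an isomorphism.
\item The basis $f\colon M\to C$ is an isomorphism.
\item The homothety $\chi^M$ is an isomorphism.
\end{enumerate}
When they hold, $f$ is the unique isomorphism of $C$-rigid pairs from $(M,\mu)$ to
$(C,\RHom_R(\chi^C,C)^{-1})$.
\end{corollary}

\begin{proof}
Let $X$ be the cone of $f$; it is in $\Df(R)$. In view of the equalities
\[
\RHom_R(f,C)\circ\chi^C=\hat f=\RHom_R(M,f)\circ\chi^M\,,
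\]
condition (i) means $\RHom_R(X,C)\simeq0$, and (iii) means $\RHom_R(M,X)\simeq0$.
Theorem \ref{thm:rigid} gives $\Supp M=\Supp C=\Spec R$. By \eqref{eq:adjoint} and
\ref{koszul}, each of the two conditions is thus equivalent to $X_\fm\simeq0$ for
all maximal ideals $\fm$, that is, to (ii).

When (ii) holds, $f\alpha=f$ gives $\alpha=\id^M$. Moreover, $\id^C$ is a basis and
$\gamma_{\id^C}=\RHom_R(\chi^C,C)^{-1}$. Now apply Theorem \ref{thm:pairs}(2).
\end{proof}

The hypothesis that $M$ is in $\Df(R)$ is essential, even for $C=R$.

\begin{example}\label{ex:completion}
Let $(R,\fm,k)$ be a local ring that is not complete. Its completion $\widehat R$
is not isomorphic to $R$, but it is $R$-rigid.

Indeed, the cone of $R\to\widehat R$ is annihilated by $E\otimes_R-$. Hence so is
the cone $Y$ of the induced morphism $\RHom_R(\widehat R,R)\to R$, and so
$k\lot_RY\simeq0$. The injective hull $I$ of $k$ is a directed union of modules of
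finite length, so $Y\lot_RI\simeq0$. Since $\widehat R\cong\Hom_R(I,I)$, this gives
$\RHom_R(Y,\widehat R)\simeq0$. Therefore the induced morphism
$\widehat R\to\RHom_R(\RHom_R(\widehat R,R),\widehat R)$ is an isomorphism.
\end{example}

\begin{notes}
For semidualizing $C$ and bounded $M$, Theorem \ref{thm:rigid} and Corollary
\ref{cor:unique} recover \cite[7.2, 7.3]{AIL}. The equation $u^2=u$ in the proof of
Theorem \ref{thm:pairs} comes from comparing a linear functor with a quadratic one.
That observation is due to Yekutieli and Zhang \cite[4.4]{YZ1}, and it is also used
in \cite{AIL}.
\end{notes}

\section{Relative dualizing complexes}

The relative dualizing complex of a finite homomorphism $\sigma\colon K\to S$ of
noetherian rings is $D^\sigma\simeq\RHom_K(S,K)$; see \cite[8.1.1]{AIL}. It is in
$\Dfn(S)$, so the preceding section applies to it. We use such complexes to show
that a basis need not be an isomorphism.

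In this section $k$ is a field and $q\in k^\times$ is an element of infinite order.

\begin{theorem}\label{thm:example}
There exists a finite homomorphism $\sigma\colon K\to S$ of commutative local
$k$-algebras of lengths $12$ and $24$, whose maximal ideals have cube zero, with the
following properties.
\begin{enumerate}[\quad\rm(1)]
\item The complex $D^\sigma$ is isomorphic to a finite module $C$, which is not
semidualizing.
\item There are pairwise non-isomorphic $C$-rigid finite $S$-modules $M_s$, indexed
by $s\in k^2$.
\item Each group $\Gamma(M_s)$ is isomorphic to the additive group $k^3$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:pairs}(3), this gives Theorem \ref{ithm:example}.
The rigid modules come from a general construction, in which $(-)^*$ stands for
$\Hom_K(-,K)$.

\begin{lemma}\label{lem:construction}
Let $K$ be a noetherian ring and $T$ a finite $K$-module with $\Ext^i_K(T,K)=0$ for
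$i\ge1$. Let $\sigma$ be the inclusion of $K$ in the trivial extension
$S=K\ltimes T^*$, and let $S$ act on $M=K\oplus T$ by the rule
\[
(r,\phi)\cdot(r',t)=(rr'+\phi(t),\,rt)\,.
\]
One then has $\RHom_S(M,D^\sigma)\simeq S$, so $M$ is $D^\sigma$-rigid.

If also $\Ext^i_K(T^*,K)=0$ for $i\ge1$, then $D^\sigma\simeq S^*=K\oplus T^{**}$,
and the direct sum of $\id^K$ and the biduality map $T\to T^{**}$ is a basis
$M\to S^*$.
\end{lemma}

\begin{proof}
In $\D(S)$ one has $\RHom_S(M,D^\sigma)\simeq\RHom_K(M,K)\simeq M^*$. Let
$\pi\in M^*$ be the projection onto $K$. The element $(r,\phi)\pi$ is the map
$(r',t)\mapsto rr'+\phi(t)$, so $M^*$ is a free $S$-module on $\pi$. Under the
additional hypothesis, $\pi$ corresponds by adjunction to the map $M\to S^*$ given
by $m\mapsto(b\mapsto\pi(bm))$. This is the map in the statement.
\end{proof}

We need a module $T$ that satisfies both vanishing conditions and is not reflexive.
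It is built in three steps.

\begin{chunk}\label{ringA}
Consider the ring
\[
A=k[v,x,y,z]/(v^2,\ x^2,\ y^2,\ z^2,\ xy,\ xz+q\,vx,\ yz+vy)\,.
\]
It has basis $1,v,x,y,z,vx,vy,vz$, and its maximal ideal $\mathfrak a$ satisfies
$\mathfrak a^3=0$. The matrices
\[
d_i=\begin{pmatrix}v&q^ix\\ y&z\end{pmatrix}\qquad(i\in\mathbb Z)
\]
satisfy $d_id_{i+1}=0$. They define a complex $G$ with $G_i=A^2$ and differentials
$d_i\colon G_i\to G_{i-1}$. We claim that $G$ and $\Hom_A(G,A)$ are exact.

Set $\lambda=q^i$. If $c$ and $c'$ are the columns of $d_i$, then the elements
$xc$, $yc$, $vc$, $xc'$, $zc$, $vc'$ are, in this order,
\[
(vx,0),\quad(vy,0),\quad(0,vy),\quad(0,-q\,vx),\quad(vz,-vy),\quad(\lambda vx,vz)\,.
\]
If $c$ and $c'$ are the columns of the transpose $d_i^{\mathsf T}$, then
$xc$, $yc$, $vc$, $yc'$, $zc$, $vc'$ are
\[
(vx,0),\quad(vy,0),\quad(0,\lambda vx),\quad(0,-vy),\quad(vz,-q\lambda vx),\quad(vy,vz)\,.
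\]
Each list spans $\mathfrak a^2A^2$, and in each case $c$ and $c'$ are linearly
independent modulo $\mathfrak a^2A^2$. So all differentials in both complexes have
rank $8$ over $k$. As $A^2$ has rank $16$ over $k$, the claim follows.
\end{chunk}

\begin{chunk}\label{moduleW}
Let $W=W_0\oplus W_1$ with $W_0=W_1=k^2$. Make $W$ into an $A$-module by letting
$v,x,y,z$ annihilate $W_1$ and map $W_0$ to $W_1$ by the matrices
\[
V=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
Y=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
Z=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Note that $YX=X$ and $XY=0$. The maps $W_0^2\to W_1^2$ given by $d_i$ and by
$d_i^{\mathsf T}$ have determinants
\begin{align*}
\det\begin{pmatrix}V&q^iX\\ Y&Z\end{pmatrix}&=\det(Z-q^iYX)=q^i-1\,,\\
\det\begin{pmatrix}V&Y\\ q^iX&Z\end{pmatrix}&=\det(Z-q^iXY)=-1\,.
\end{align*}
All these maps are thus bijective, except for the one given by $d_0$. Its kernel is
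spanned by a single non-zero vector $e\in W_0^2$. Consequently,
$W\otimes_A\Hom_A(G,A)$ is exact, whereas the homology of $W\otimes_AG$ is $k$ in
degrees $0$ and $-1$ and is zero elsewhere.
\end{chunk}

\begin{chunk}\label{complexF}
Set $K=A\ltimes W$. This local ring has length $12$. Its maximal ideal $\fn$
satisfies $\fn^2=\mathfrak a^2\oplus W_1$ and $\fn^3=0$.

For $s=(s_1,s_2)\in k^2$ we define $2\times2$ matrices $\eta_i$ with entries in
$W_0$. Set $\eta_i=0$ for $i\le0$, and let $\eta_1$ have columns $s_1e$ and $s_2e$.
For $i\ge2$ let $\eta_i$ be the solution of $d_{i-1}\eta_i=-\eta_{i-1}d_i$, which
exists because $d_{i-1}\colon W_0^2\to W_1^2$ is bijective. Since $d_0e=0$ and
$W\cdot W=0$, the matrices $\partial^s_i=d_i+\eta_i$ satisfy
$\partial^s_{i-1}\partial^s_i=0$ for all $i$. They define a complex $F^s$ with
$F^s_i=K^2$.

The ideal $W$ of $K$ yields exact sequences of complexes
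\begin{gather*}
0\to W\otimes_AG\to F^s\to G\to0\,,\\
0\to W\otimes_A\Hom_A(G,A)\to(F^s)^*\to\Hom_A(G,A)\to0\,.
\end{gather*}
By \ref{ringA} and \ref{moduleW}, the complex $(F^s)^*$ is exact, and the homology
of $F^s$ is $k$ in degrees $0$ and $-1$ and is zero elsewhere.
\end{chunk}

Set $T_s=\Coker\partial^s_1$ and $U=\Coker(d_{-1}^{\mathsf T}\colon K^2\to K^2)$. The
module $U$ does not depend on $s$.

\begin{proposition}\label{prop:module}
For each $s\in k^2$ there is an isomorphism $T_s^*\cong U$, and
\[
\Ext^i_K(T_s,K)=0=\Ext^i_K(U,K)\quad\text{for all }i\ge1\,.
\]
The biduality map $\delta_s\colon T_s\to U^*=\Ker d_{-1}$ is induced by $d_0$. Its
kernel and its cokernel are both isomorphic to $k$.
\end{proposition}

\begin{proof}
The complex $F^s_{\ge0}$ is a free resolution of $T_s$. Exactness of $(F^s)^*$ gives
the vanishing of $\Ext^i_K(T_s,K)$ for $i\ge1$. It also shows that $d_0^{\mathsf T}$
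maps $U$ isomorphically onto $T_s^*$, and that the dual of $F^s_{\le-1}$ is a free
resolution of $U$. Hence $U^*=\Ker d_{-1}$, and
$\Ext^i_K(U,K)\cong\HH_{-1-i}(F^s)=0$ for $i\ge1$.

The pairing of $U$ with $T_s$ is induced by $(\phi,t)\mapsto\phi(d_0t)$, so
$\delta_s$ is induced by $d_0$. Its kernel is $\HH_0(F^s)$ and its cokernel is
$\HH_{-1}(F^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:example}}]
Set $S=K\ltimes U$. The module $U$ is isomorphic to the image of $d_0^{\mathsf T}$
in $K^2$. This image has length $8+4=12$ by \ref{ringA} and \ref{moduleW}, and it is
annihilated by $\fn^2$. So $S$ has length $24$, and its maximal ideal has cube zero.

By Lemma \ref{lem:construction} and Proposition \ref{prop:module}, the complex
$D^\sigma$ is isomorphic to the module $C=K\oplus U^*$. Each $M_s=K\oplus T_s$ is
$C$-rigid, with basis $f_s=\id^K\oplus\,\delta_s$.

(1) As $f_s$ is not an isomorphism, Corollary \ref{cor:unique} shows that $C$ is not
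semidualizing.

(2) Let $\beta\colon M_s\to M_{s'}$ be an isomorphism. The map $f_{s'}\beta$ is a
basis, so after multiplying $\beta$ by a unit we may assume $f_{s'}\beta=f_s$. Then
$\beta$ restricts to a $K$-linear map $T_s\to T_{s'}$ whose composition with
$\delta_{s'}$ is $\delta_s$. Lift it to an endomorphism $b$ of $K^2$. One has
$d_0b=d_0$, and $b$ maps the image of $\partial^s_1$ into that of $\partial^{s'}_1$.

The columns of $d_0$ are linearly independent modulo $\fn^2K^2$, so
$\Ker d_0\subseteq\fn K^2$. Thus $b-1$ has image in $\fn K^2$, and $b$ induces the
identity on $\fn K^2/\fn^2K^2$. Let $c_1$ and $c_2$ be the columns of $d_1$. It
follows that, modulo $\fn^2K^2$, each $c_i+s_ie$ is a $k$-linear combination of
$c_1+s'_1e$ and $c_2+s'_2e$. The elements $c_1$, $c_2$, $e$ are linearly independent
modulo $\fn^2K^2$, so $s=s'$.

(3) The endomorphisms $\alpha$ of $M_s$ with $f_s\alpha=f_s$ are the maps $1+\psi$
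with $\psi$ in $\Hom_S(M_s,\Ker f_s)$. The module $\Ker f_s$ is isomorphic to $k$,
and it lies in $\fn T_s$ because $\Ker d_0\subseteq\fn K^2$. So any two such maps
$\psi$ compose to zero, and $\Gamma(M_s)\cong\Hom_S(M_s,k)$. The pairing of $U$
with $T_s$ takes values in $\fn$, so the maximal ideal of $S$ multiplies $M_s$ onto
$\fn\oplus\fn T_s$. Therefore $\Hom_S(M_s,k)\cong k^3$.
\end{proof}

Unbounded complexes do occur in Theorem \ref{thm:rigid}.

\begin{remark}
The main theorem of \cite{JS} provides a finite module $T$ over an artinian local
ring $K$ with $\Ext^i_K(T,K)=0$ and $\Ext^i_K(T^*,K)\ne0$ for all $i\ge1$. For this
$T$, the finite module $M$ of Lemma \ref{lem:construction} is rigid with respect to
the unbounded complex $D^\sigma$. Matlis duality $(-)^\vee$ over $S$ gives
$\RHom_S((D^\sigma)^\vee,M^\vee)\simeq S$. Hence the unbounded complex
$(D^\sigma)^\vee$ is rigid with respect to the finite module $M^\vee$.
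\end{remark}

\begin{notes}
The ring $A$ is due to Gasharov and Peeva \cite[3.4]{GP}. Jorgensen and \c Sega
\cite{JS} introduced the matrices $d_i$, over a closely related ring. Hughes,
Jorgensen, and \c Sega \cite{HJS} used matrices of this shape to produce an exact
complex of free modules of constant rank whose dual is not exact. The role of the
module $W$ here is to make a complex fail to be exact in just two degrees while its
dual remains exact.

It is asked in \cite[\S2]{JS} whether a finite module $T$ over a commutative
artinian ring $K$ is totally reflexive if $\Ext^i_K(T,K)$ and
$\Ext^i_K(\operatorname{Tr}T,K)$ vanish for all but finitely many $i$, where
$\operatorname{Tr}T$ is the transpose of $T$. Proposition \ref{prop:module} shows
that the answer is negative. Ringel and Zhang \cite{RZ} found modules with the same
vanishing properties over a non-commutative algebra; we know of no earlier
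commutative example.

Some restriction on $k$ is needed in the proposition. Lyle \cite[4.1]{Ly} proves
that over a local ring $K$ with $\fn^3=0$ and finite residue field, a finite module
$T$ with $\Ext^i_K(T,K)=0$ for all $i\ge1$ is totally reflexive.
\end{notes}

\end{document}
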